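\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defparproblem}[4]{\par\medskip\noindent\fbox{\begin{minipage}{.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Parameter:} #3\\ \textbf{Question:} #4
\end{minipage}}\par\medskip}
\newcommand{\Ham}{\textsc{Hamiltonian Cycle By DFVS}}
\newcommand{\WF}{\textsc{Weighted Formula Sat}}
\newcommand{\WBP}{\textsc{Weighted Program Sat}}
\newcommand{\MBP}{\textsc{Multivalued Program Sat}}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ex}{\operatorname{ex}}
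\newcommand{\Add}{\operatorname{Add}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}

\title{Finding Hamiltonian Cycles When DFVS Is Small\\ Is Exactly as Hard as Satisfying Narrow Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the parameterized complexity of \textsc{Hamiltonian Cycle} on digraphs with a directed feedback vertex set (DFVS) of size $k$. Jacob, W{\l}odarczyk, and Zehavi [ESA'23] proved that this problem is W[1]-hard. We show that it is W[SAT]-hard, and hence W[$t$]-hard for every $t$, even when all in-degrees and out-degrees are at most three. For degree two it is FPT. We then give an exact classification: under deterministic parameterized reductions, the problem is equivalent to weighted satisfiability of branching programs, parameterized by the weight plus the width. In particular, it belongs to W[P], and it is not XNLP-hard unless the Slice-wise Polynomial Space Conjecture fails. The upper bound comes from a covering theorem. In polynomial time one can list edge sets of small cutwidth so that, if the digraph is Hamiltonian, some $f(k)$ of them together contain a Hamiltonian cycle.
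\end{abstract}

\section{Introduction}

\paragraph*{Hamiltonian Cycle Parameterized by DFVS.}
An instance of \Ham{} consists of an $n$-vertex digraph $G$ and a set $X$ of $k$ vertices that meets every directed cycle. The task is to decide whether some cycle passes through all vertices, and the parameter is $k$. The problem is polynomial for every fixed $k$. Johnson et al.~\cite{JRST} proved this even for the smaller parameter directed treewidth, and Lampis et al.~\cite{LKM} proved W[2]-hardness for directed treewidth and several related measures. Whether the DFVS number gives fixed-parameter tractability stayed open until Jacob, W{\l}odarczyk, and Zehavi~\cite{JWZ} showed that \Ham{} is W[1]-hard. Their reduction turns the search for a clique of size $\ell$ into an instance with $k=\OO(\ell^2)$.

To our knowledge, no stronger lower bound has been proved since, and this leaves a wide range of possibilities. The problem could be W[1]-complete, like \textsc{Clique}. On the other hand, its natural algorithm sweeps through $G-X$ with $k$ pointers, as for disjoint paths in acyclic digraphs~\cite{FHW}. Problems with such algorithms often turn out to be complete for the class XNLP~\cite{EST,BGNS}. We show that, under standard conjectures, neither is the case.

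Recall that $\mathrm{W}[1]\subseteq\mathrm{W}[2]\subseteq\dots\subseteq\mathrm{W[SAT]}\subseteq\mathrm{W[P]}$. The class W[SAT] is defined by \WF: given a Boolean formula of arbitrary depth and a parameter $\ell$, is there a satisfying assignment with exactly $\ell$ ones? The same question for circuits defines W[P].

\begin{theorem}\label{thm:hard}
\Ham{} is $\mathrm{W[SAT]}$-hard, even if all in-degrees and out-degrees are at most $3$. The reduction from \WF{} takes polynomial time and gives $k=\ell+1$ for every $\ell\ge4$.
\end{theorem}

The hardness passes to every measure bounded in terms of the DFVS number, such as directed treewidth, so it also strengthens the W[2]-hardness from~\cite{LKM}. The degree bound is optimal (Corollary~\ref{cor:degree}).

\paragraph*{The Exact Complexity.}
A branching program of width $w$ has $w$ states. It reads its variables in a prescribed order, with repetitions allowed, and updates its state after each reading. In \WBP{} we ask whether a given Boolean branching program accepts an assignment with exactly $\ell$ ones, and the parameter is $\ell+w$. By Barrington's theorem~\cite{Barrington}, the restriction to any fixed width $w\ge5$ is W[SAT]-complete. Letting the width be a part of the parameter gives precisely the power of our problem.

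\begin{theorem}\label{thm:exact}
\Ham{} and \WBP{} reduce to each other by deterministic many-one parameterized reductions.
\end{theorem}

The harder direction is the upper bound, because it requires a certificate of Hamiltonicity with only $f(k)\log n$ bits. Arrange $G-X$ on a line in topological order. Let the edges leaving $X$ start at the far left and the edges entering $X$ end at the far right. The \emph{load} of an edge set is its cutwidth in this layout, that is, the largest number of its edges passing over a single gap.

\begin{theorem}\label{thm:cover}
There are a computable function $q$ and a polynomial-time algorithm that, given $(G,X)$, outputs a nonempty family $\FF$ of edge sets, each of load at most $2k+1$, with the following property. If $G$ is Hamiltonian, then the union of some at most $q(k)$ members of $\FF$ contains a Hamiltonian cycle.
\end{theorem}

\begin{corollary}\label{cor:WP}
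\Ham{} belongs to $\mathrm{W[P]}$. For some computable $f$, it has an algorithm using time $n^{f(k)}$ and space $f(k)\cdot n^{\OO(1)}$.
\end{corollary}

The Slice-wise Polynomial Space Conjecture of Pilipczuk and Wrochna~\cite{PW}, in the form given by Bodlaender et al.~\cite{BGNS}, says that no XNLP-hard problem has such an algorithm. Under this conjecture, our problem is therefore not XNLP-hard.

Section~\ref{sec:variants} transfers the classification to Hamiltonian paths and improves the hardness of the above-girth problems from~\cite{JWZ}. It also shows that an $\OO(n^{k-1-\varepsilon})$-time algorithm, for any one $k\ge5$, would beat exhaustive search for satisfiability of arbitrary formulas. For comparison, the sweep takes time $n^{k+\OO(1)}$. None of our statements relies on the Exponential Time Hypothesis, which was recently refuted (see~\cite{KK} for an account).

\subsection{Techniques}

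\paragraph*{Hardness.}
A cycle cover of $G$ permutes $X$, by sending each vertex of $X$ to the next one on its cycle. The cover is a Hamiltonian cycle exactly when this permutation is cyclic. We use the permutation to carry out a computation.

Our digraph is a single ring with chains of forward jumps, one chain for each value of each variable. A cycle cover uses a chain entirely or not at all. This is due to the same local rule that governs the auxiliary cycles in~\cite{JWZ}. Whenever a chosen chain touches the ring, two paths of the cover trade places. The permutation of $X$ is thus an arbitrarily long product of transpositions controlled by the variables, and Barrington's theorem lets such a product evaluate a formula. (Lampis~\cite{Lampis} used that theorem in a related way, to connect W[SAT] with modulators to constant pathwidth.) For general branching programs we use the three-register method of Ben-Or and Cleve~\cite{BC}, which keeps the degree of the polynomial independent of the width.

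\paragraph*{Membership.}
We compare the unknown Hamiltonian cycle with one precomputed cycle cover. Within any window of the topological order, the difference between them is a flow of value at most $2k$. We first disregard which source is joined to which sink, and show that a bounded number of precomputed paths supports an equivalent flow. The proof is an induction on a rank of the window, in the spirit of factorization forests~\cite{Simon}. When a window splits into many blocks of its own rank, we recurse only into the first $2k$ and the last $2k$ blocks. A small cut must miss a block at each end, and between those two blocks it suffices to use flows with one source and one sink. There are only polynomially many such flows to precompute.

Rerouting a window may alter the permutation of $X$. A pigeonhole argument shows that the line can be divided into fewer than $2\cdot k!$ windows so that these alterations cancel. Finally, a union of few sets of small load can be tested for Hamiltonicity by a program with few states.

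We do not know whether \WBP{} belongs to W[SAT]. The usual translation of a program of length $L$ gives a formula of size $L^{\OO(\log w)}$, which is too large. By Theorem~\ref{thm:exact}, this question about programs is equivalent to the W[SAT]-completeness of \Ham.

\section{Preliminaries}\label{sec:prelims}

\paragraph*{General Notation.}
We write $[a,b]$ for the set of integers from $a$ to $b$, and $[b]=[1,b]$. Maps are multiplied from left to right, so $fg$ means first $f$ and then $g$. A permutation is \emph{cyclic} if it has only one orbit. For parameterized reductions and complexity classes we follow~\cite{FG}. In particular, a problem is in W[P] if it can be decided in FPT time with $f(k)\log n$ nondeterministic bits, for a computable~$f$.

\paragraph*{Directed Graphs.}
Digraphs have no loops or parallel edges. A \emph{cycle cover} is an edge set with exactly one edge entering and exactly one edge leaving each vertex. Cycle covers are the perfect matchings in the bipartite graph of tails and heads, so one can be found in polynomial time if it exists. For a DFVS $X$, the \emph{return map} of a cycle cover sends $u\in X$ to the first vertex of $X$ reached after leaving $u$. Since every cycle meets $X$, we have the following.

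\begin{observation}\label{obs:return}
A cycle cover is a Hamiltonian cycle if and only if its return map is cyclic.
\end{observation}

\paragraph*{Branching Programs.}
We need programs over large domains as well as Boolean ones.

\begin{definition}[Program]
Let $x_1,\dots,x_\ell$ be variables over a finite domain $A$, and let $\Omega$ be a finite set of states. An \emph{instruction} consists of an index $i\in[\ell]$ and explicitly listed maps $f_a\colon\Omega\to\Omega$ for $a\in A$. Under an assignment $x$ it yields the map $f_{x_i}$. A \emph{program} is a sequence of instructions, and its \emph{value} under $x$ is the product of the maps they yield. Its \emph{width} is $|\Omega|$ and its \emph{length} is the number of instructions. It is \emph{Boolean} if $A=\{0,1\}$, and it is a \emph{permutation program} if all its maps are bijections.

A \emph{branching program} is a program with a start state and a set of accepting states. It \emph{accepts} $x$ if its value under $x$ sends the start state to an accepting state.
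\end{definition}

\begin{theorem}[Barrington~\cite{Barrington}, with the depth reduction of Spira~\cite{Spira}]\label{thm:barrington}
Given a Boolean formula, one can compute in polynomial time a Boolean permutation program of width $5$ whose value is a fixed $5$-cycle under every satisfying assignment and the identity under every other assignment.
\end{theorem}

It is convenient to work with the following form of \WBP.

\defparproblem{\MBP}{A branching program of width $w$ with $\ell$ variables over a domain $[d]$.}{$\ell+w$}{Does the program accept some assignment?}

\begin{lemma}\label{lem:multi}
\WBP{} and \MBP{} are equivalent under parameterized reductions.
\end{lemma}
\begin{proof}
Take a Boolean program with variables $y_1,\dots,y_d$ and a weight $\ell\ge1$. Introduce variables $x_1,\dots,x_\ell$ over $[d]$, and let $y_a=1$ mean that some $x_i$ equals $a$. The bit $y_a$ can be obtained by reading $x_1,\dots,x_\ell$ with one extra bit of memory. The new program checks with a counter that exactly $\ell$ of the bits $y_a$ are ones, and then simulates the old program. Its width is $\OO(\ell w)$.

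Conversely, take a program with $\ell$ variables over $[d]$. Introduce Boolean variables $y_{i,a}$ and ask for weight $\ell$. Using constantly many states, the new program checks that for each $i$ exactly one $y_{i,a}$ equals $1$, and it remembers the outcome. It then simulates each instruction $(i,(f_a)_a)$ by $d$ instructions. The $a$-th of them applies $f_a$ if $y_{i,a}=1$ and does nothing otherwise. The width is $\OO(w)$.
\end{proof}

\section{Hardness of \Ham}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard} and the hardness part of Theorem~\ref{thm:exact}. We begin with a digraph that multiplies transpositions of $[0,\ell]$.

\begin{definition}[Network]
A \emph{network} is a digraph $\Gamma$ on \emph{terminals} $s_1,\dots,s_\ell$ and \emph{positions} $1,\dots,m$, where $m\ge1$ and each position $j$ has a color $c(j)\in[\ell]$. Every edge has the form $(s_{c(j)},j)$, or $(j,s_{c(j)})$, or $(j,j')$ with $j<j'$ and $c(j)=c(j')$. A \emph{route} of color $i$ is a cycle through $s_i$. A \emph{selection} consists of one route of each color. Its \emph{value} is the product of the transpositions $(0\ \,c(j))$ over all positions $j$ on these routes, taken in increasing order of $j$.
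\end{definition}

Every cycle of a network is a route, and routes of different colors are disjoint.

\paragraph*{Construction of $G_\Gamma$.}
Take the terminals and a \emph{ring} $p_0\to p_1\to\dots\to p_m\to p_0$. For each edge of $\Gamma$ insert one edge, called a \emph{jump}, so that position $j$ is entered at $p_j$ and left at $p_{j-1}$:
\[
(s_i,j)\mapsto(s_i,p_j),\qquad (j,j')\mapsto(p_{j-1},p_{j'}),\qquad (j,s_i)\mapsto(p_{j-1},s_i).
\]
The jumps are distinct from each other and from the ring edges. Put $s_0=p_0$ and $X=\{s_0,s_1,\dots,s_\ell\}$. Each edge of $G_\Gamma-X$ increases the index, so $X$ is a DFVS of size $\ell+1$. If all in-degrees and out-degrees in $\Gamma$ are at most $2$, then those in $G_\Gamma$ are at most $3$.

\paragraph*{Correctness.}
The cycle covers of $G_\Gamma$ correspond to selections, and their return maps are the values.

\begin{lemma}\label{lem:network}
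$G_\Gamma$ is Hamiltonian if and only if the value of some selection is a cyclic permutation of $[0,\ell]$.
\end{lemma}
\begin{proof}
Let $C$ be a cycle cover and $j$ a position. If $(p_{j-1},p_j)\in C$, then no jump of $C$ enters $p_j$ or leaves $p_{j-1}$. Otherwise, exactly one jump of $C$ enters $p_j$ and exactly one leaves $p_{j-1}$. Also, each terminal is entered and left by exactly one jump of $C$. So the jumps of $C$ correspond to disjoint cycles of $\Gamma$ covering the terminals, that is, to a selection. Conversely, every selection arises from exactly one cycle cover. It consists of the jumps of the selection and of all ring edges except the edges $(p_{j-1},p_j)$ with $j$ on a selected route.

Fix a selection. Place a token on each vertex of $X$ and move the tokens along the cycle cover. We process the positions in order and keep the following invariant after position $j$. One token, said to hold \emph{slot} $0$, is at $p_j$. For each $i\in[\ell]$ one token, said to hold slot $i$, waits at the tail of the next jump of route $i$. This is the jump into the first position greater than $j$ on that route, or into $s_i$ if there is no such position. For $j=0$ the token at $s_i$ holds slot $i$.

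If position $j$ is on no selected route, the token in slot $0$ moves from $p_{j-1}$ to $p_j$. If $j$ is on route $i$, the token in slot $i$ jumps to $p_j$ and takes slot $0$. The token at $p_{j-1}$ is then at the tail of the next jump of route $i$, and it takes slot $i$. Thus slots $0$ and $i$ are exchanged. After position $m$, one more edge brings the token in slot $i$ to $s_i$, for every $i\in[0,\ell]$. Hence the return map equals the value of the selection, and Observation~\ref{obs:return} applies.
\end{proof}

To build networks from programs, we use an intermediate form. A \emph{swap word} is a word over the alphabet $[\ell]\times[d]$. Under an assignment $x\in[d]^\ell$, the letter $(i,a)$ yields $(0\ i)$ if $x_i=a$ and the identity otherwise. The \emph{value} of the word is the product of these permutations.

\begin{lemma}\label{lem:word}
Consider a permutation program of length $L$ with state set $[0,\ell]$ and $\ell$ variables over $[d]$. In time $d\cdot\mathrm{poly}(\ell,L,\log d)$ one can compute a swap word that contains every letter and has the same value as the program under every assignment.
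\end{lemma}
\begin{proof}
The word $u_i=(i,1)(i,2)\cdots(i,d)$ has value $(0\ i)$ under every assignment. Every permutation $\gamma$ of $[0,\ell]$ is a product of $\OO(\ell)$ such transpositions, so it is the constant value of a word of length $\OO(\ell d)$.

Let $\theta$ be a transposition, $i\in[\ell]$, and $B\subseteq[d]$. Choose $\gamma$ with $\theta=\gamma\,(0\ i)\,\gamma^{-1}$. Concatenate a word for $\gamma$, the letters $(i,a)$ for $a\in B$, and a word for $\gamma^{-1}$. The resulting word $u(\theta,i,B)$ has value $\theta$ if $x_i\in B$ and the identity otherwise.

Let $\theta_1,\dots,\theta_r$ be the list of all transpositions of $[0,\ell]$, repeated $\ell$ times. Every permutation is the product of a subsequence of this list. For an instruction $(i,(f_a)_a)$, choose such a subsequence for each $f_a$, and let $B_h$ be the set of those $a$ whose subsequence uses the $h$-th term. The word $u(\theta_1,i,B_1)\cdots u(\theta_r,i,B_r)$ has value $f_{x_i}$. We concatenate these words over all instructions and prepend $u_1u_1u_2u_2\cdots u_\ell u_\ell$.
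\end{proof}

\begin{lemma}\label{lem:tester}
Suppose we are given a permutation $\tau\ne\mathrm{id}$ and a permutation program whose value is always $\tau$ or $\mathrm{id}$. Let it have length $L$, width at most $\ell+1$, and $\ell$ variables over $[d]$. In time $d\cdot\mathrm{poly}(\ell,L,\log d)$ one can construct a digraph that is Hamiltonian if and only if some assignment gives the value $\tau$. The digraph has in-degrees and out-degrees at most $3$ and comes with a DFVS of size $\ell+1$.
\end{lemma}
\begin{proof}
Add states fixed by all maps, so that the state set becomes $[0,\ell]$. Choose states $\omega\ne\omega'$ with $\tau(\omega)=\omega'$, and a cyclic permutation $\zeta$ of $[0,\ell]$ with $\zeta(\omega)=\omega'$. Append an instruction that always yields $\tau^{-1}\zeta$. The value $\tau$ turns into $\zeta$, which is cyclic. The value $\mathrm{id}$ turns into $\tau^{-1}\zeta$, which fixes $\omega'$ and so is not cyclic. Convert the new program to a swap word by Lemma~\ref{lem:word}.

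We build a network $\Gamma$. Each occurrence of a letter $(i,a)$ becomes a position of color $i$, in the order of the word, and it gets an edge to the next occurrence of the same letter. For every $i$ we add $2d$ consecutive positions $\alpha^i_1,\dots,\alpha^i_{2d}$ before the word and $2d$ consecutive positions $\beta^i_1,\dots,\beta^i_{2d}$ after it, all of color $i$. We insert the paths
\[
s_i\to\alpha^i_1\to\dots\to\alpha^i_{2d}\qquad\text{and}\qquad \beta^i_1\to\dots\to\beta^i_{2d}\to s_i .
\]
For $a\in[d]$ we insert an edge from $\alpha^i_{2a}$ to the first occurrence of $(i,a)$, and an edge from its last occurrence to $\beta^i_{2a-1}$. All in-degrees and out-degrees in $\Gamma$ are at most $2$.

There are exactly $d$ routes of color $i$. The $a$-th one visits $\alpha^i_1,\dots,\alpha^i_{2a}$, then all occurrences of $(i,a)$, and then $\beta^i_{2a-1},\dots,\beta^i_{2d}$. The first and the last of these groups each consist of an even number of consecutive positions, so they contribute the identity. Hence selections correspond to assignments, and the value of a selection is the value of the word. By Lemma~\ref{lem:network}, the digraph $G_\Gamma$ is as required.
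\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\varphi(y_1,\dots,y_d)$ be a formula and $\ell\ge1$ the weight. Take variables $x_1,\dots,x_\ell$ over $[d]$ and Boolean atoms $\langle x_i=a\rangle$. Substitute $\bigvee_i\langle x_i=a\rangle$ for each $y_a$, and add the conjuncts $\neg(\langle x_i=a\rangle\wedge\langle x_j=a\rangle)$ for all $i<j$ and $a\in[d]$. Some $x\in[d]^\ell$ satisfies the new formula if and only if $\varphi$ has a satisfying assignment with exactly $\ell$ ones.

Apply Theorem~\ref{thm:barrington} to the new formula. An instruction that reads an atom $\langle x_i=a\rangle$ can be regarded as an instruction that reads $x_i$. If $\ell<4$, add unused variables to have four. The width $5$ then exceeds the number of variables by at most one, and Lemma~\ref{lem:tester} completes the reduction.
\end{proof}

The instructions of a general branching program need not be bijections. We handle this with the construction of Ben-Or and Cleve~\cite{BC}, applied to matrices.

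\begin{lemma}\label{lem:bp-hard}
There is a parameterized reduction from \MBP{} to \Ham{} with in-degrees and out-degrees at most $3$.
\end{lemma}
\begin{proof}
Let the program have state set $[w]$ and length $L$. We use $w\times w$ matrices over $\mathbb F_2$. For $t\in[L]$, let $M_t$ have ones exactly at the entries $(\omega,f(\omega))$, where $f$ is the map yielded by the $t$-th instruction. Let $M_0$ have a single one, in row $1$ and in the column of the start state. Let $M_{L+1}$ have ones exactly at the entries $(\omega,1)$ with $\omega$ accepting. Each matrix depends on at most one variable. If the program accepts, then $M_0M_1\cdots M_{L+1}$ is the matrix $M^*$ with a single one at $(1,1)$. Otherwise the product is zero. Pad the product with identity matrices to have $2^h<2(L+2)$ factors.

For distinct $i,j\in[3]$, let $\Add_{ij}(M)$ be the permutation of the triples $(z_1,z_2,z_3)$ of row vectors from $\mathbb F_2^w$ that adds $z_iM$ to $z_j$. If $\{i,j,r\}=[3]$, then
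\[
\Add_{ij}(MM')=\Add_{ir}(M)\,\Add_{rj}(M')\,\Add_{ir}(M)\,\Add_{rj}(M').
\]
Indeed, the right side restores $z_r$ and adds $(z_r+z_iM)M'+z_rM'=z_iMM'$ to $z_j$. Apply this identity recursively, halving the product each time. We obtain a permutation program of length $4^h=\OO(L^2)$ and width $8^w$. Its value is $\Add_{12}(M^*)\neq\mathrm{id}$ under accepted assignments and $\mathrm{id}$ under the others. Add unused variables to have $\max(\ell,8^w)$ of them, and apply Lemma~\ref{lem:tester}.
\end{proof}

\section{Covering a Hamiltonian Cycle by Few Precomputed Sets}\label{sec:cover}

In this section we prove Theorem~\ref{thm:cover}. Fix a topological order $v_1,\dots,v_N$ of $G-X$. An edge \emph{starts} at $i$ if its tail is $v_i$, and at $0$ if its tail is in $X$. It \emph{ends} at $j$ if its head is $v_j$, and at $N+1$ if its head is in $X$. For $t\in[0,N]$, let $E_t$ be the set of edges that start at or before $t$ and end after $t$. The load of an edge set $F$ is $\max_t|F\cap E_t|$.

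Each edge belongs to $E_t$ for a nonempty interval of indices $t$. The set $E_0$ consists of the edges with tail in $X$, and $E_N$ of those with head in $X$. The edges entering $v_t$ form $E_{t-1}\setminus E_t$, and the edges leaving $v_t$ form $E_t\setminus E_{t-1}$. Consequently, a cycle cover has exactly $k$ edges in every $E_t$.

Compute a cycle cover $R$. If there is none, then $G$ is not Hamiltonian and we output $\{\emptyset\}$. If $N=0$, we output all sets of at most one edge, of which $k$ suffice. So assume that $R$ exists and that $k,N\ge1$.

\paragraph*{Construction of $\FF$.}
We use a layered residual digraph $D$. To tell it apart from $G$, we speak of its \emph{nodes} and \emph{arcs}. For $t\in[0,N]$, \emph{level} $t$ consists of the nodes $(e,t)$ with $e\in E_t$. For $t\in[N]$ there are two more nodes $v_t^-$ and $v_t^+$, called \emph{hubs}. \emph{Slab} $t$ contains one arc for each edge $e\in E_{t-1}\cup E_t$, and we say that $e$ \emph{owns} it. If $e\notin R$, this arc is
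\[
\begin{array}{ll}
(e,t-1)\to(e,t)&\text{if } e\in E_{t-1}\cap E_t,\\
(e,t-1)\to v_t^-&\text{if $e$ enters $v_t$},\\
v_t^+\to(e,t)&\text{if $e$ leaves $v_t$}.
\end{array}
\]
If $e\in R$, the arc is reversed. Thus $v_t^-$ has exactly one outgoing arc and $v_t^+$ has exactly one incoming arc, and both are owned by edges of $R$.

A \emph{window} is an interval $I=[a,b]$ with $0\le a<b\le N$. It is a \emph{unit} window if $b=a+1$. Let $E_I=E_a\cup\dots\cup E_b$, and let $D_I$ be the subgraph of $D$ formed by slabs $a+1,\dots,b$. The nodes of level $a$ are the \emph{left ports} of $I$, and those of level $b$ are its \emph{right ports}. In $D_I$, each port is incident with exactly one arc, and every other node of a level has one incoming and one outgoing arc. Therefore a path of $D_I$ between two ports uses either all or none of the arcs of $D_I$ owned by a given edge. The \emph{shadow} of a path is the set of owners of its arcs.

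\begin{lemma}\label{lem:load}
The shadow of a path of $D_I$ between two ports has load at most $2k+1$.
\end{lemma}
\begin{proof}
For $t\in[a,b]$, the edges of the shadow in $E_t$ correspond to the nodes of level $t$ on the path. If $t\in\{a,b\}$, there are at most two such nodes. Otherwise the path crosses level $t$ at each of them, alternately rightwards and leftwards. A leftward crossing occurs at a node $(e,t)$ with $e\in R$, so there are at most $k$ of those and at most $2k+1$ crossings in all. Finally, $E_I\cap E_t\subseteq E_a$ for $t<a$, and $E_I\cap E_t\subseteq E_b$ for $t>b$.
\end{proof}

Consider a window $I=[a,b]$, distinct ports $u,v$ of $I$, and an interval $[a',b']\subseteq I$, called the \emph{core}, where $a'=b'$ is allowed. A \emph{bundle} for these data is a list of at most $k$ paths from $u$ to $v$ in $D_I$, no two of which share an arc in slabs $a'+1,\dots,b'$. A largest bundle is obtained from an integral maximum flow, with capacity $1$ in these slabs and $k$ elsewhere. For each of the polynomially many choices of the data we compute and store one largest bundle.

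Let $\PP$ be the set of all paths in the stored bundles. The case $a'=b'$ ensures that whenever $D_I$ has a path between two given ports, $\PP$ contains one such path. We output
\[
\FF=\{R\}\cup\{\text{the shadow of }P : P\in\PP\}.
\]
By Lemma~\ref{lem:load}, all members of $\FF$ have load at most $2k+1$.

\paragraph*{Rerouting a Window.}
For the rest of the section, fix a Hamiltonian cycle $C$. Consider the arcs owned by the edges of $C\triangle R$. At each hub there is either no such arc, or exactly one incoming and one outgoing. Hence, inside $D_I$, these arcs form node-disjoint cycles and paths between ports. We call the paths the \emph{strands} of $I$. For $I=[a,b]$, the sets of their first and last nodes are, respectively,
\begin{align*}
S_I&=\{(e,a): e\in E_a\cap(C\setminus R)\}\cup\{(e,b): e\in E_b\cap(R\setminus C)\},\\
T_I&=\{(e,a): e\in E_a\cap(R\setminus C)\}\cup\{(e,b): e\in E_b\cap(C\setminus R)\}.
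\end{align*}
At most $k$ strands begin on each side, so $|S_I|=|T_I|\le2k$.

An arc set $U$ \emph{serves} $I$ if $U\cap D_I$ contains $|S_I|$ arc-disjoint paths from $S_I$ to $T_I$. The pairing of their ends is arbitrary. Since ports have degree one, every node of $S_I\cup T_I$ is an end of exactly one of these paths. For a node set $W$, let $\ex_I(W)=|S_I\cap W|-|T_I\cap W|$, and let $\delta(W)$ be the set of arcs going from $W$ to its complement. By the max-flow min-cut theorem, $U$ serves $I$ if and only if
\begin{equation}\label{eq:cut}
|\delta(W)\cap U\cap D_I|\ge\ex_I(W)\qquad\text{for every node set }W.
\end{equation}
For $a<b<c$, the formulas for $S_I$ and $T_I$ give $\ex_{[a,c]}(W)=\ex_{[a,b]}(W)+\ex_{[b,c]}(W)$. The left side of~\eqref{eq:cut} is additive in the same way. In particular, a set serving $[a,b]$ and $[b,c]$ also serves $[a,c]$.

We want to serve every window by few paths from $\PP$. First we define the measure for the induction. A strand is \emph{long} if it joins a left port and a right port. A long strand is \emph{forward} if it begins on the left, and \emph{backward} otherwise. Let $\lambda(I)\le 2k$ be the number of long strands of $I$. Let $\Pi(I)$ be the set of ordered pairs $(P,Q)$ of long strands such that $D_I$ has a path from $\first(P)$ to $\last(Q)$. Put
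\[
\rank(I)=(4k^2+1)\,(2k-\lambda(I))+|\Pi(I)|.
\]
This is a nonnegative integer of size $\OO(k^3)$.

\begin{lemma}\label{lem:rank}
Let $J\subseteq I$ be windows. Then $\rank(J)\le\rank(I)$. If the ranks are equal, then the following hold.
\begin{enumerate}[(i)]
\item Each long strand $P$ of $I$ contains exactly one long strand $P_J$ of $J$.
\item No other strand of $I$ visits both a left and a right port of $J$.
\item $(P,Q)\in\Pi(I)$ if and only if $(P_J,Q_J)\in\Pi(J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a strand of $I$ visits both a left and a right port of $J$. Then some two consecutive visits to ports of $J$ are on opposite sides, and the subpath between them is a long strand of $J$. This applies to all long strands of $I$. They are disjoint, so $\lambda(J)\ge\lambda(I)$. If the inequality is strict, then $\rank(J)<\rank(I)$, because $|\Pi(J)|\le4k^2$.

If $\lambda(J)=\lambda(I)$, then (i) and (ii) follow by counting, and $P\mapsto P_J$ is a bijection between the long strands. A path from $\first(P_J)$ to $\last(Q_J)$ extends along $P$ and $Q$ to a walk from $\first(P)$ to $\last(Q)$. So $(P_J,Q_J)\in\Pi(J)$ implies $(P,Q)\in\Pi(I)$. Hence $\rank(J)\le\rank(I)$, and equality gives (iii).
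\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:serve}
There is a computable function $g$ such that every window is served by the union of at most $g(k)$ paths from $\PP$.
\end{lemma}
\begin{proof}
The \emph{cost} of a window is the least number of paths from $\PP$ whose union serves it. Cost is subadditive under concatenation of windows. For a unit window $I$, the underlying graph of $D_I$ is a forest. Each strand is then the only path between its ends, so it lies in $\PP$, and the cost is at most $2k$.

Set $g_{-1}=0$ and $g_\rho=(4k+1)(g_{\rho-1}+2k)+24k^4$. We prove by induction on $\rho$ that a window $I$ of rank $\rho$ has cost at most $g_\rho$. Since ranks are $\OO(k^3)$, this gives the lemma.

Starting from the left end of $I$, repeatedly cut off a shortest window of rank $\rho$, for as long as possible. We obtain \emph{blocks} $B_1,\dots,B_m$ and possibly a remainder of smaller rank. By minimality and Lemma~\ref{lem:rank}, each block is a unit window, or a window of smaller rank followed by a unit window. So each block, and also the remainder, has cost at most $h=g_{\rho-1}+2k$. If $m\le4k$, we are done.

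Assume that $m>4k$. Call the first $2k$ and the last $2k$ blocks \emph{outer}. Let $U$ be the union of the following paths from $\PP$.
\begin{enumerate}[(a)]
\item For each outer block, at most $h$ paths that serve it.
\item For each outer block $B$ and each $(u,v)\in S_B\times T_B$, one path from $u$ to $v$ in $D_B$, if there is any.
\item For all $i\le2k$ and $j>m-2k$, and for each strand $P$ of the window $B_i\cup\dots\cup B_j$, the stored bundle for this window from $\first(P)$ to $\last(P)$ with core $B_{i+1}\cup\dots\cup B_{j-1}$.
\end{enumerate}
These are at most $4kh+16k^3+8k^4$ paths. After adding $h$ paths for the remainder, the total is at most $g_\rho$. It remains to show that $U$ serves $I'=B_1\cup\dots\cup B_m$.

Fix a node set $W$ and let $Y=\delta(W)\cap U\cap D_{I'}$. We must show that $|Y|\ge\ex_{I'}(W)$. This is clear if $|Y|\ge2k$. Otherwise there are $i\le2k$ and $j>m-2k$ such that $Y$ has no arc in $D_{B_i}$ or in $D_{B_j}$. By (b),
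\begin{equation}\label{eq:closed}
\text{for } B\in\{B_i,B_j\},\text{ there is no path in $D_B$ from $S_B\cap W$ to $T_B\setminus W$.}
\end{equation}
Let $K=B_i\cup\dots\cup B_j$. All blocks outside $K$ are outer, so they satisfy~\eqref{eq:cut} by (a). By additivity, it suffices to prove that $|Y\cap D_K|\ge\ex_K(W)$. Call a strand of $K$ \emph{escaping} if it begins in $W$ and ends outside $W$. There are at least $\ex_K(W)$ escaping strands, and we show that there are at most $|Y\cap D_K|$.

As $B_i\subseteq K\subseteq I$, the window $K$ has rank $\rho$. So statements (i)--(iii) of Lemma~\ref{lem:rank} hold for $B_i\subseteq K$ and for $B_j\subseteq K$. If $P$ is a forward strand of $K$, then its part up to the first right port of $B_i$ is a long strand of $B_i$, and therefore equals $P_{B_i}$. Thus $P_{B_i}$ is a prefix of $P$, and likewise $P_{B_j}$ is a suffix. For a backward strand, $P_{B_j}$ is a prefix and $P_{B_i}$ is a suffix.

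\smallskip\noindent\emph{Step 1: every escaping strand is long.}
Suppose that both ends of an escaping strand are left ports of $K$. By Lemma~\ref{lem:rank}(ii) it visits no right port of $B_i$. Then it is a strand of $B_i$, contrary to~\eqref{eq:closed}. The case of two right ports is symmetric, with $B_j$ in place of $B_i$.

\smallskip
For an escaping strand $P$, let $Z(P)$ be the set of arcs that lie on some path from $\first(P)$ to $\last(P)$ in $D_K$. Two escaping strands $P,Q$ \emph{conflict} if $Z(P)\cap Z(Q)\ne\emptyset$. In particular, $P$ conflicts with itself. If $P$ and $Q$ conflict, then switching paths at a common arc shows that $(P,Q)$ and $(Q,P)$ lie in $\Pi(K)$. By Lemma~\ref{lem:rank}(iii), the corresponding pairs lie in both $\Pi(B_i)$ and $\Pi(B_j)$.

\smallskip\noindent\emph{Step 2: conflicting strands have the same direction.}
Suppose that $P$ is forward and $Q$ is backward. Then $D_{B_i}$ has a path from $\first(P_{B_i})=\first(P)\in W$ to $\last(Q_{B_i})=\last(Q)\notin W$. This contradicts~\eqref{eq:closed}.

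\smallskip\noindent\emph{Step 3: if $P$ conflicts with $r$ strands, then $|Y\cap Z(P)|\ge r$.}
Assume that $P$ is forward, as otherwise we exchange the roles of $B_i$ and $B_j$. By Step~2 all $r$ strands are forward, so $r\le k$. For each such strand $Q$ there is a walk that goes from $\first(P)$ to $\last(Q_{B_i})$ inside $D_{B_i}$, follows $Q$ to $\first(Q_{B_j})$, and then goes to $\last(P)$ inside $D_{B_j}$. Shorten this walk to a path. In the core $B_{i+1}\cup\dots\cup B_{j-1}$ the path uses only arcs of $Q$, so these $r$ paths form a bundle.

Hence the bundle taken for $P$ in (c) has at least $r$ paths. Each of them begins in $W$ and ends outside $W$, so it contains an arc of $Y\cap Z(P)$. By the choice of $i$ and $j$, this arc lies in the core. The paths of a bundle are arc-disjoint there, so we get $r$ distinct arcs.

\smallskip
Finally, take a maximal set $\mathcal Q$ of escaping strands in which no two distinct strands conflict. Every escaping strand conflicts with a member of $\mathcal Q$, and the sets $Z(P)$ for $P\in\mathcal Q$ are disjoint. By Step~3, the number of escaping strands is at most $\sum_{P\in\mathcal Q}|Y\cap Z(P)|\le|Y\cap D_K|$.
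\end{proof}

We now translate this back to $G$. A \emph{patch} for $I=[a,b]$ is a set $F\subseteq E_I$ that agrees with $C$ on $E_a\cup E_b$ and has exactly one edge entering and exactly one edge leaving each $v_t$ with $a<t\le b$. The only patch for a unit window $I$ is $C\cap E_I$.

\begin{lemma}\label{lem:patch}
Every window $I$ has a patch $F_I$ that is contained in the union of at most $g(k)+1$ members of $\FF$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:serve}, the union of at most $g(k)$ paths from $\PP$ contains $|S_I|$ arc-disjoint paths from $S_I$ to $T_I$ in $D_I$. Let $A$ be the union of the shadows of the latter paths, and put $F_I=(R\cap E_I)\triangle A$. Then $F_I$ is covered by $R$ and at most $g(k)$ shadows of paths from $\PP$.

An edge $e\in E_a$ lies in $A$ exactly when the port $(e,a)$ is an end of one of the paths, that is, when $e\in C\triangle R$. So $F_I$ agrees with $C$ on $E_a$, and likewise on $E_b$. Now let $a<t\le b$. The hub $v_t^-$ has one outgoing arc, so at most one of the paths visits it. Among the edges entering $v_t$, the set $A$ therefore contains either none, or the edge of $R$ and exactly one other. In both cases $F_I$ has exactly one edge entering $v_t$. The same argument at $v_t^+$ handles the edges leaving $v_t$.
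\end{proof}

\paragraph*{Preserving the Return Map.}
A patch $F$ for $[a,b]$ defines a bijection $\mu(F)\colon C\cap E_a\to C\cap E_b$. It is the product, over $t=a+1,\dots,b$, of the bijections $F\cap E_{t-1}\to F\cap E_t$ that send the edge entering $v_t$ to the edge leaving $v_t$ and fix all other edges. In other words, $\mu(F)$ follows the paths of $F$ across the window. The cycle $C$ is itself a patch for $[0,N]$.

A \emph{division} is a sequence of windows $I_h=[a_{h-1},a_h]$ with $0=a_0<a_1<\dots<a_r=N$. It is \emph{faithful} if $\mu(F_{I_1})\cdots\mu(F_{I_r})=\mu(C)$.

\begin{lemma}\label{lem:glue}
If a division is faithful, then $C'=F_{I_1}\cup\dots\cup F_{I_r}$ is a Hamiltonian cycle.
\end{lemma}
\begin{proof}
An edge in $E_{I_h}\cap E_{I_j}$ with $h<j$ lies in both $E_{a_h}$ and $E_{a_{j-1}}$, so both patches agree with $C$ on it. Hence $C'\cap E_{I_h}=F_{I_h}$ for every $h$. It follows that $C'$ has exactly one edge entering and one edge leaving each $v_t$. The same holds for the vertices of $X$, since $C'$ agrees with $C$ on $E_0\cup E_N$. So $C'$ is a cycle cover. By faithfulness, $\mu(C')=\mu(C)$. Thus $C'$ and $C$ have the same return map, and Observation~\ref{obs:return} applies.
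\end{proof}

\begin{lemma}\label{lem:few}
Some faithful division has fewer than $2\cdot k!$ windows.
\end{lemma}
\begin{proof}
The division into unit windows is faithful. Take a faithful division $I_1,\dots,I_r$ with $r$ minimum, and suppose that $r\ge2\cdot k!$. For $j\in[0,k!]$, merge each of the first $j$ pairs $(I_1,I_2),\dots,(I_{2j-1},I_{2j})$ into a single window. Let $\nu_j$ be the product of the bijections $\mu(F_I)$ along the resulting division.

There are only $k!$ bijections from $C\cap E_0$ to $C\cap E_N$, so $\nu_i=\nu_j$ for some $i<j$. These two products have the same factors for the first $i$ merged pairs, and the same factors for $I_{2j+1},\dots,I_r$. After cancelling them, we see that merging the pairs numbered $i+1,\dots,j$ does not change the product over $I_{2i+1},\dots,I_{2j}$. Merging just these pairs therefore gives a faithful division with fewer windows, a contradiction.
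\end{proof}

Lemmas~\ref{lem:patch}, \ref{lem:glue}, and~\ref{lem:few} prove Theorem~\ref{thm:cover} with $q(k)=2\cdot k!\cdot(g(k)+1)$.

\section{Reduction to Branching Programs}\label{sec:member}

It remains to test a union of members of $\FF$ with a narrow program. We run the usual sweep, but we refer to edges by short local names. We keep the notation $v_t$ and $E_t$, and we assume that $k\geq1$, since an acyclic digraph is a No-instance.

\begin{lemma}\label{lem:sweep}
There is a computable function $f$ with the following property. Suppose we are given $(G,X)$, edge sets $F_1,\dots,F_d$ of load at most $c$, and an integer $\ell\ge1$. In time $f(k,c,\ell)\cdot(nd)^{\OO(1)}$ one can construct a branching program of width at most $f(k,c,\ell)$ that accepts $x\in[d]^\ell$ if and only if $F_{x_1}\cup\dots\cup F_{x_\ell}$ contains a Hamiltonian cycle.
\end{lemma}
\begin{proof}
Number the edges of each set $F_a\cap E_t$ by distinct elements of $[c]$. Under an assignment $x$, the pair $(i,r)\in[\ell]\times[c]$ is a \emph{name at time $t$} of the $r$-th edge of $F_{x_i}\cap E_t$. An edge may have several names.

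Consider systems of $k$ walks in $F_{x_1}\cup\dots\cup F_{x_\ell}$, one starting at each vertex of $X$. We require that each walk has its last edge in $E_t$, and that the inner vertices of all the walks together are $v_1,\dots,v_t$, each occurring once. Let $\mathcal M_t$ be the set of maps $X\to[\ell]\times[c]$ that, for some such system, assign to each $u$ a name at time $t$ of the last edge of its walk.

The set $\mathcal M_0$ consists of the maps that assign to each $u$ a name of an edge with tail $u$. To obtain $\mathcal M_t$, take every map in $\mathcal M_{t-1}$ in which exactly one $u\in X$ has a name of an edge entering $v_t$. Give this $u$ a name of an edge leaving $v_t$, in all possible ways. Every other vertex keeps its edge and its index $i$, and only the number $r$ is updated. Finally, the union contains a Hamiltonian cycle if and only if, for some map in $\mathcal M_N$, sending each $u$ to the head of its edge is a cyclic permutation of $X$.

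Each of these $N+2$ steps needs only a short \emph{profile} of each set $F_{x_i}$. In the first step, the profile lists the tails of the numbered edges of $F_{x_i}\cap E_0$. In the last step, it lists the heads of the numbered edges of $F_{x_i}\cap E_N$. All these vertices lie in $X$. In the step for $v_t$, the profile tells which numbers belong to edges entering or leaving $v_t$, and how the other edges are renumbered. The number of possible profiles depends only on $k$ and $c$.

The program has $N+2$ rounds. In each round it reads $x_1,\dots,x_\ell$, stores their profiles, and performs the corresponding step with the last reading. A state holds a set of maps $X\to[\ell]\times[c]$ and at most $\ell$ profiles, or else the final answer. The number of states thus depends only on $k$, $c$, and $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact} and Corollary~\ref{cor:WP}]
Apply Lemma~\ref{lem:sweep} to the family from Theorem~\ref{thm:cover}, with $c=2k+1$ and $\ell=q(k)$. The program accepts some assignment if and only if $G$ is Hamiltonian. This is a parameterized reduction to \MBP. Together with Lemmas~\ref{lem:multi} and~\ref{lem:bp-hard}, it proves Theorem~\ref{thm:exact}.

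As $|\FF|=n^{\OO(1)}$, an assignment has $\OO(q(k)\log n)$ bits, and the program can be built and run in FPT time. Guessing the assignment shows membership in W[P]. Trying the assignments one after another gives the stated bounds on time and space.
\end{proof}

Lemma~\ref{lem:sweep} also shows that the degree bound in Theorem~\ref{thm:hard} cannot be lowered unless $\mathrm{FPT}=\mathrm{W[SAT]}$.

\begin{corollary}\label{cor:degree}
\Ham{} is FPT on digraphs of maximum out-degree $2$, and on digraphs of maximum in-degree $2$.
\end{corollary}
\begin{proof}
Reject if there is no cycle cover. Otherwise delete all edges that lie in no cycle cover, which takes polynomial time. Now every edge of the bipartite graph of tails and heads lies in a perfect matching. A component with a vertex of degree one is therefore a single edge. Any other component has minimum degree at least $2$, sides of equal size, and degrees at most $2$ on one side, so it is a cycle. Hence the remaining edges form a union of two cycle covers, which has load at most $2k$. Apply Lemma~\ref{lem:sweep} to this one set, with $d=\ell=1$, and run the program.
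\end{proof}

\section{Path Variants, Girth, and the Exponent}\label{sec:variants}

\textsc{Hamiltonian Path By DFVS} is the analogue of our problem for paths. In \textsc{Longest Cycle (Path) Above Girth}, one asks whether a digraph has a cycle (path) of length at least $k$ times its girth, with parameter $k$. Jacob et al.~\cite[Sections~4 and~5]{JWZ} gave parameterized reductions from \Ham{} to all three problems. In the other direction, a digraph has a Hamiltonian path if and only if it becomes Hamiltonian after adding a vertex joined in both directions to all others. Adding this vertex to $X$ gives a DFVS of the new digraph. Theorems~\ref{thm:hard} and~\ref{thm:exact} now yield the following.

\begin{corollary}
\textsc{Hamiltonian Path By DFVS} is equivalent to \WBP{} under parameterized reductions. This problem, \textsc{Longest Cycle Above Girth}, and \textsc{Longest Path Above Girth} are all $\mathrm{W[SAT]}$-hard.
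\end{corollary}

Since Lemma~\ref{lem:tester} spends only one vertex of $X$ per variable, plus one more, it also bears on the exponent of the running time.

\begin{corollary}
Suppose that for some fixed $k\ge5$ and $0<\varepsilon\le1$, the instances of \Ham{} with $|X|=k$ can be solved in time $\OO(n^{k-1-\varepsilon})$. Then satisfiability of Boolean formulas of size $s$ with $v$ variables can be decided in time $2^{(1-\varepsilon/(k-1))v}\cdot s^{\OO(1)}$.
\end{corollary}
\begin{proof}
Let $\ell=k-1$ and $d=2^{\lceil v/\ell\rceil}$. Split the variables into $\ell$ groups of size at most $\lceil v/\ell\rceil$, and let $x_i\in[d]$ encode the values in the $i$-th group. Each instruction of the program from Theorem~\ref{thm:barrington} depends on a single $x_i$. In time $2^{v/\ell}s^{\OO(1)}$, Lemma~\ref{lem:tester} builds an equivalent instance with $|X|=k$ and $n\le2^{v/\ell}s^{\OO(1)}$. The assumed algorithm solves it in time $2^{(\ell-\varepsilon)v/\ell}s^{\OO(1)}$.
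\end{proof}

\end{document}
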